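\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\croc}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\amin}{\underline{a}}
\newcommand{\amax}{\overline{a}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title[Mean-field limit up to extinction]{The mean-field limit of random neuronal networks up to the extinction time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the network of $N$ leaky integrate-and-fire neurons with random firing times studied by Robert and Touboul. For a concave firing function and every supercritical connectivity, we prove that the mean-field approximation has an error of order $N^{-1/2}$, uniformly in time, until the last spike of the network. Without external noise, the instant of this spike is exponentially large in $N$ and asymptotically exponentially distributed. The main step is a maximum principle for the firing rate of the McKean-Vlasov process, from which we deduce that its non-trivial equilibrium attracts every active initial distribution at an exponential rate. We also find the exact number of equilibria for all super-linear power firing functions.
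\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Integrate-and-Fire Networks with Random Firing}
In the model of Robert and Touboul~\cite{RT}, a network is described by the membrane potentials $X_1(t),\ldots,X_N(t)$ of its neurons. Potentials decay exponentially at rate $1$, and a neuron with potential $x$ fires at rate $b(x)$. It is then reset to $0$, and the other potentials are increased by independent copies of $V/N$. With $J=\E(V)$, the mean-field theorem of~\cite{RT} states that $(X_1(t))$ converges in distribution, as $N\to\infty$, to the McKean-Vlasov process
\begin{equation}\label{MV}
\diff Z(t)=\big(J\,\E[b(Z(t))]-Z(t)\big)\diff t-Z(t-)\,\mathcal{P}([0,b(Z(t-))],\diff t),
\end{equation}
where $\mathcal P$ is a Poisson process on $\R_+^2$ with rate $1$. It is proved for a $C^1$ function $b$ satisfying a growth condition, with $V$ and the initial potentials bounded.

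This is a statement about bounded time intervals. The behaviour of the model on longer time scales depends on
\[
\rho=J\lim_{x\downarrow 0}\frac{b(x)}{x}.
\]
For $b(x)=\lambda x$ and $\rho>1$, a finite network eventually stops firing, whereas Equation~\eqref{MV} has a non-trivial equilibrium, which models self-sustained asynchronous activity. In the simulations of~\cite{RT} the network settles at this equilibrium and stays there for a very long time. We prove that this is what happens, for concave $b$ and all $\rho>1$.

\subsection{Earlier work on the mean-field dynamics}
Mean-field limits for a variant of the model were obtained by De Masi et al.~\cite{DGLP} and by Fournier and L\"ocherbach~\cite{FL}. The latter give an error $C_T/\sqrt N$ on $[0,T]$. Extinction of finite networks is proved in~\cite{RT} and in Duarte and Ost~\cite{DO}.

Convergence to equilibrium of the limit is known when there is no leak, see~\cite{FL} and Drogoul and Veltz~\cite{DV}, and for weak coupling, see Cormier, Tanr\'e and Veltz~\cite{CTV}. In this family of models it may fail even when the equilibrium is unique, since periodic solutions can appear~\cite{CTV2}. For arbitrary coupling, Cormier~\cite{Cormier} gives a spectral criterion for \emph{local} stability, extended to a model with plasticity in~\cite{CLS}, and checks it under a condition which here reads $b\geq 1$. The long-time behaviour at arbitrary coupling is stated there as an open question. Bhattacharya~\cite{Bha} has recently proved global relaxation, by a different comparison argument, for the diffusive model with a fixed threshold and inhibitory coupling.

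The closest work is that of L\"ocherbach and Monmarch\'e~\cite{LM}, on bounded Lipschitz firing functions and constant $V$. For $b(x)=\min(\lambda x,\lambda_*)$, they show that the extinction time is exponentially large if $\rho>1+\lambda_*$. They obtain global attraction of the non-trivial equilibrium under a condition stronger than $\rho>2+\lambda_*$, and exponential limit laws for certain exit times under a further restriction. The results below only require $\rho>1$, which is the exact threshold.

\subsection{Summary of the results}
Except in Section~\ref{sec:power}, $b$ is non-decreasing, concave and H\"older continuous at $0$. It need not be bounded, differentiable or Lipschitz. This covers the affine and sub-linear power functions of~\cite{RT} and the saturating functions of~\cite{LM}. The variable $V$ and the initial potentials only need a third moment.

\medskip\noindent
{\bf Finite Networks}\\
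Let $\tau_N$ be the instant of the last spike. It is infinite if $b(0)>0$. If $b(0)=0$ and $\rho>1$, then $e^{cN}<\tau_N\leq e^{CN}$ with high probability (Proposition~\ref{pro:alive}), and $\tau_N$, once normalized, converges to an exponential distribution (Theorem~\ref{th:exp}).

\medskip\noindent
{\bf Large Networks}\\
The main result is Theorem~\ref{th:MF}. For $\rho>1$ and i.i.d.\ initial states with a non-zero mean firing rate, it couples the network with independent solutions $Z_1,\ldots,Z_N$ of~\eqref{MV} so that
\[
\sup_{t\geq 0}\E\big(|X_1(t)-Z_1(t)|\,\ind{\tau_N>t}\big)\leq \frac{C}{\sqrt N}.
\]
Similar bounds hold for sample paths and for the empirical distribution. The indicator can be removed for $t\leq e^{cN}$. When $b(0)=0$ it cannot be removed for $t\geq e^{CN}$. The simpler case $\rho\leq 1$ is Proposition~\ref{pro:sub}.

\medskip\noindent
{\bf Invariant States}\\
For $\rho>1$ there is a unique non-trivial invariant distribution. It attracts exponentially fast every initial distribution with a finite mean and a non-zero firing rate (Theorem~\ref{th:stab}). This fails for $b(x)=\lambda x^\alpha$ with $\alpha>1$. In that case we show that there are exactly two non-trivial invariant distributions above a critical connectivity (Theorem~\ref{th:power}). This was observed numerically in~\cite{RT} and proved for $\alpha=2$ in~\cite{Cormier}. Neither their stability nor the mean-field limit for $\alpha>1$ is studied here.

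\medskip\noindent
{\bf Outline of the paper}\\
Section~\ref{sec:model} gives the assumptions. Section~\ref{sec:finite} deals with finite networks and Section~\ref{sec:MV} with the McKean-Vlasov process. Their results are combined in Section~\ref{sec:MF}. Section~\ref{sec:power} treats super-linear powers, and the Appendix contains some technical estimates.

\section{Stochastic Model}\label{sec:model}
We write $\croc{\mu,g}=\int g\diff\mu$, and $\W$ is the Wasserstein distance of order $1$ on $\R_+$. The letters $c$ and $C$ denote positive constants, independent of $N$ and $t$, whose values may change.

\subsection*{Evolution Equations}
Let $\mathcal N_1,\ldots,\mathcal N_N$ be independent Poisson processes on $\R_+\times\R_+^N\times\R_+$ with intensity $\diff u\otimes V(\diff z_1)\cdots V(\diff z_N)\otimes\diff t$, where $V(\diff z)$ is the law of $V$. Let $\mathcal P_i(\diff u,\diff t)$ be the projection of $\mathcal N_i$. Initial states are always independent of these processes, and $(\mathcal F_t)$ is the natural filtration. The network is the solution of
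\begin{multline}\label{SDE}
\diff X_i(t)=-X_i(t)\diff t+\frac1N\sum_{j\neq i}\int z_i\ind{u\leq b(X_j(t-))}\,\mathcal N_j(\diff u,\diff z,\diff t)\\
-X_i(t-)\,\mathcal P_i([0,b(X_i(t-))],\diff t).
\end{multline}
Its generator is $\Omega$, its empirical distribution is $\Lambda_N(t)$, and $\tau_N$ is the supremum of its spike times, with $\tau_N=0$ if there is no spike.

Given a locally bounded Borel function $a\geq0$, a \emph{neuron with input $a$} is a solution of
\begin{equation}\label{lin}
\diff Z(t)=(a(t)-Z(t))\diff t-Z(t-)\,\mathcal{P}([0,b(Z(t-))],\diff t).
\end{equation}
It satisfies $Z(t)\leq Z(0)+\sup a$. A solution of~\eqref{MV} is such a process for which $a(t)=J\,\E[b(Z(t))]$.

\medskip\noindent
{\bf Assumptions C.} These hold everywhere except in Section~\ref{sec:power}.
\begin{itemize}
\item[(a)] \emph{The function $b:\R_+\to\R_+$ is non-decreasing, concave and non-constant, and $b(x)-b(0)=O(x^\zeta)$ as $x\downarrow0$ for some $\zeta\in(0,1]$.}
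\item[(b)] \emph{The variable $V$ is non-negative, $J=\E(V)>0$ and $\E(V^3)<\infty$.}
\end{itemize}
In particular $b(x)/x$ is non-increasing and $b(1)(x\wedge1)\leq b(x)\leq b(1)(1+x)$. Let $b'$ be the right derivative of $b$ and $q(x)=1+x^{\zeta-1}$. By concavity, for $x\geq0$ and $z>0$,
\begin{equation}\label{bq}
|b(x)-b(z)|\leq b(|x-z|),\quad |b(x)-b(z)|\leq Cq(z)|x-z|,\quad b'(z)\leq Cq(z).
\end{equation}

\subsection*{Active states}
Suppose that $\rho>1$. Since $\eps/b(\eps)\to J/\rho$ as $\eps\downarrow 0$, we can fix $\eps\in(0,1]$ such that $\eta=J-\eps/b(\eps)-\eps/2>0$. Set
\[
f(x)=\int_0^x(1-y/\eps)^+\diff y,\qquad \delta_*=\frac{\eta\eps}{4J}.
\]
Then $f\leq\eps/2$ and $f'\geq1-2f/\eps$. Both $f(x)$ and $xf'(x)$ are at most $x\wedge\eps\leq \eps b(x)/b(\eps)\leq Jb(x)$. Hence any probability distribution $\mu$ with a finite mean and $\croc{\mu,f}\leq\delta_*$ satisfies
\begin{equation}\label{drift}
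\big(J\croc{\mu,f'}-\eps/2\big)\croc{\mu,b}-\croc{\mu,xf'}\geq\frac\eta2\croc{\mu,b}.
\end{equation}
For $M\geq Jb(J)$ and $0<\delta\leq\delta_*$, define the set of probability distributions
\[
\K(M,\delta)=\{\mu:\croc{\mu,x}\leq M,\ \croc{\mu,f}\geq\delta\},
\]
where \emph{the second constraint is omitted if $b(0)>0$}. On this set $\croc{\mu,b}$ lies between two positive constants. Every $\mu$ with a finite mean and $\croc{\mu,b}>0$ belongs to such a set. We write $\K=\K(M,\delta)$, assumed to be non-empty, and $\K'=\K(M+1,\delta/4)$.

\medskip\noindent
{\bf Assumption I.} \emph{One has $\rho>1$, the variables $X_i(0)$ are independent, and the average $\nu$ of their laws satisfies $\nu\in\K$ and $\croc{\nu,x^3}\leq L$.}

\medskip
This includes both i.i.d.\ and deterministic initial states. Under Assumption~I, constants depend only on $b$, the law of $V$, and $(M,\delta,L)$.

\section{Finite Networks}\label{sec:finite}
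Let $S(t)=\croc{\Lambda_N(t),x}$. When Dynkin's formula is used for an unbounded non-negative function, it is used as an inequality, obtained by localization and Fatou's Lemma.

\begin{lemma}\label{lem:mom}
For any integrable initial state, $\E(S(t))\leq\max(\E(S(0)),Jb(J))$. Under Assumption~I, for all $t\geq0$,
\[
\E\croc{\Lambda_N(t),x^3}\leq C\quad\text{and}\quad\P(S(t)>M+1)\leq C/N.
\]
\end{lemma}
\begin{proof}
One has $\Omega S\leq-S+\croc{\Lambda_N,(J-x)b}\leq-S+Jb(J)$. This gives the first bound. It also excludes explosion, since the total firing rate is at most $Nb(S)$.

The functions $b$ and $P(x)=3Jx^2+3\E(V^2)x+\E(V^3)$ are non-decreasing, so $\croc{\Lambda_N,b}\croc{\Lambda_N,P}\leq\croc{\Lambda_N,bP}$. The second bound then follows from
\[
\Omega\croc{\Lambda_N,x^3}\leq-3\croc{\Lambda_N,x^3}+\croc{\Lambda_N,(P-x^3)b}\leq-3\croc{\Lambda_N,x^3}+C.
\]
Finally let $g(y)=((y-M)^+)^2$. A spike of neuron $j$ changes $S$ by an amount whose second moment is at most $(\E(V^2)+X_j^2)/N^2$. Therefore
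\[
\Omega g(S)\leq g'(S)\,\Omega S+\frac1N\croc{\Lambda_N,(\E(V^2)+x^2)b}\leq-2g(S)+\frac CN\croc{\Lambda_N,1+x^3}.
\]
Since $\E[g(S(0))]\leq\mathrm{Var}(S(0))\leq C/N$, we get $\E[g(S(t))]\leq C/N$.
\end{proof}

When $b(0)=0$, set $B(x)=\int_0^\infty b(xe^{-t})\diff t$. This function is concave and non-decreasing, $B\geq b$, and $B(x)\leq Cx^\zeta$ on $[0,1]$. Consequently $B\wedge1\leq Cb^\zeta$. Since $\P(\tau_N\leq t\mid\mathcal F_t)=\exp(-N\croc{\Lambda_N(t),B})$, we obtain
\begin{equation}\label{death}
1-e^{-N\croc{\Lambda_N(t),b}}\leq\P(\tau_N>t\mid\mathcal F_t)\leq CN\croc{\Lambda_N(t),b}^\zeta .
\end{equation}
The next result shows that, at any time, the network is with high probability either extinct or macroscopically active.

\begin{proposition}[Persistence of the Activity]\label{pro:alive}
Under Assumption~I, for all $t\geq0$, the symmetric difference of the events $\{\tau_N>t\}$ and $\{\Lambda_N(t)\in\K'\}$ has probability at most $C/N$. If $b(0)=0$, then
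\[
\P\big(e^{cN}<\tau_N\leq e^{CN}\big)\geq1-C/N.
\]
\end{proposition}
\begin{proof}
If $b(0)>0$, then $\tau_N=\infty$ and Lemma~\ref{lem:mom} gives the result. Assume that $b(0)=0$ and, without loss of generality, that $N$ is large. By~\eqref{death}, the probability $\P(\tau_N\leq t,\Lambda_N(t)\in\K')$ is exponentially small. In view of Lemma~\ref{lem:mom}, the first assertion reduces to
\begin{equation}\label{goal}
\P(\tau_N>t,\ Y(t)<N\delta/4)\leq C/N,\qquad\text{where } Y=N\croc{\Lambda_N,f}.
\end{equation}

Given the state, the increment $\xi$ of $Y$ at a spike of any neuron satisfies $\xi\geq-1$, $\E(\xi^2)\leq1+\E(V^2)$ and, as $f'$ is Lipschitz, $\E(\xi)\geq J\croc{\Lambda_N,f'}-\eps/2-C/N$. Relation~\eqref{drift} gives
\begin{equation}\label{OY}
\Omega Y\geq\frac\eta4N\croc{\Lambda_N,b}\quad\text{on }\{Y\leq N\delta\},
\end{equation}
while $\Omega Y\geq-CN\croc{\Lambda_N,b}$ everywhere. Fix $\theta\in(0,1]$ with $\theta(1+\E(V^2))\leq\eta/4$, and let $T_N=e^{\theta\delta N/4}$. Since $e^{-y}\leq1-y+y^2$ for $y\geq-1$,
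\begin{equation}\label{Oexp}
\Omega e^{-\theta Y}\leq\theta e^{-\theta Y}\Big(\frac\eta4N\croc{\Lambda_N,b}-\Omega Y\Big)\leq CNT_N^{-4}\croc{\Lambda_N,b}.
\end{equation}
Independence and the bound $e^{-y}\leq1-y/2$ on $[0,1]$ give $\E(e^{-\theta Y(0)})\leq T_N^{-2}$. Hence, for $t\leq T_N$,
\[
\P(Y(t)<N\delta/4)\leq T_N\,\E\big(e^{-\theta Y(t)}\big)\leq T_N\big(T_N^{-2}+CNT_N^{-3}\big)\leq C/N.
\]
This proves~\eqref{goal} for $t\leq T_N$. It also gives $\P(\Lambda_N(T_N)\notin\K')\leq C/N$, and therefore $\P(\tau_N\leq T_N)\leq C/N$.

For $t>T_N$, let $\sigma=\inf\{s\geq t-T_N:Y(s)\geq N\delta\}$. Applying~\eqref{Oexp} between $\sigma$ and $t$ gives
\[
\P(\sigma\leq t,\ Y(t)<N\delta/4)\leq T_N\big(T_N^{-4}+CNT_N^{-3}\big)\leq C/N.
\]
On the other hand, \eqref{OY} and the bounds $0\leq Y\leq N$ imply
\[
\E\int_{t-T_N}^{\sigma\wedge t}\croc{\Lambda_N(s),b}\diff s\leq 4/\eta .
\]
Thus $\E(\croc{\Lambda_N(s),b}\ind{\sigma>s})\leq C/T_N$ for some $s\in[t-T_N,t]$. By~\eqref{death} and Jensen's Inequality,
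\[
\P(\sigma>t,\tau_N>t)\leq\P(\sigma>s,\tau_N>s)\leq CNT_N^{-\zeta}\leq C/N,
\]
and~\eqref{goal} is proved.

It remains to bound $\tau_N$ from above. By Jensen's Inequality, a spike emitted from a state with $\Lambda_N\in\K'$ is the last one with conditional probability at least $e^{-NB(M+1+J)}$. As there is at most one last spike, the mean number of such spikes is at most $e^{NB(M+1+J)}$. The firing rate is bounded below on $\K'$, so
\[
t\,\P(\tau_N>t)\leq\int_0^t\P(\Lambda_N(s)\in\K')\diff s+\frac{Ct}N\leq Ce^{NB(M+1+J)}+\frac{Ct}N.
\]
Taking $t=Ne^{NB(M+1+J)}$ completes the proof.
\end{proof}

\section{Analysis of the McKean-Vlasov Process}\label{sec:MV}
\subsection{Existence and Uniqueness}
Consider two neurons with potentials $x\geq z$, driven by the same Poisson process. Resets change their distance at the mean rate
\begin{equation}\label{reset}
-b(z)(x-z)+(b(x)-b(z))\big(z-(x-z)\big)\leq zb(x)-xb(z)\leq0.
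\end{equation}
A \emph{mismatch} is a spike of only one of them. Convolution on $\R_+$ is denoted by $*$.

\begin{lemma}\label{lem:coupl}
Let $Z$ and $\tilde Z$ solve~\eqref{lin} with the same $\mathcal P$, inputs $a$ and $\tilde a$, and integrable initial values. Set $\Delta(t)=\E|Z(t)-\tilde Z(t)|$ and $D(t)=\E|b(Z(t))-b(\tilde Z(t))|$. Then
\begin{equation}\label{L1}
\Delta(t)\leq e^{-t}\Delta(0)+\int_0^te^{-(t-s)}|a(s)-\tilde a(s)|\diff s.
\end{equation}
If $a\geq\amin>0$ on $[0,T]$, then on $(0,T]$, with $C$ depending only on $b$, $\amin$ and $T$,
\begin{equation}\label{Dineq}
D\leq C\big(\Delta(0)\,q+q*D+q*|a-\tilde a|\big).
\end{equation}
\end{lemma}
\begin{proof}
Relation~\eqref{L1} follows from~\eqref{reset}. A mismatch occurs before $t$ with probability at most $\int_0^tD$. By~\eqref{bq}, this event contributes at most $b(1)(\int_0^tD+\Delta(t))$ to $D(t)$, which has the required form by~\eqref{L1} since $q\geq1$.

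Outside this event, let $\sigma$ be the last spike of $Z$ in $(0,t]$, with $\sigma=0$ if there is none. Then $Z(t)\geq\amin e^{-T}(t-\sigma)$ and
\[
|Z(t)-\tilde Z(t)|\leq|Z(0)-\tilde Z(0)|\ind{\sigma=0}+\int_\sigma^t|a(s)-\tilde a(s)|\diff s.
\]
Since $q(Z(t))\leq Cq(t-s)$ for $\sigma\leq s<t$, the second inequality of~\eqref{bq} gives~\eqref{Dineq}.
\end{proof}

\begin{proposition}\label{pro:WP}
If $\nu$ has a finite mean and $\croc{\nu,b}>0$, then~\eqref{MV} has a unique solution with initial law $\nu$. Its input $a_\nu$ is bounded, and its law at time $t$ is denoted by $\Phi_t\nu$.

If $\rho>1$, then $\Phi_t\K\subset\K$, there are constants such that $0<\amin\leq a_\nu\leq\amax$ for all $\nu\in\K$, and for $\nu,\tilde\nu\in\K$,
\begin{equation}\label{Lip}
\int_0^T|a_\nu(t)-a_{\tilde\nu}(t)|\diff t+\sup_{t\leq T}\W(\Phi_t\nu,\Phi_t\tilde\nu)\leq C_T\W(\nu,\tilde\nu).
\end{equation}
\end{proposition}
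\begin{proof}
Let $M_0=\max(\croc{\nu,x},Jb(J))$ and $A=Jb(M_0)$. If the input in~\eqref{lin} satisfies $a\leq J\E[b(Z)]$, then $m=\E(Z)$ satisfies $m'\leq-m+Jb(J)$. Hence $m\leq M_0$ and $J\E[b(Z)]\leq A$. For any input $a\leq A$, the event that no spike occurs gives, for $t\leq T$,
\[
J\E[b(Z(t))]\geq a_0=J\int b(xe^{-T})e^{-Tb(x+A)}\nu(\diff x)>0.
\]
The solutions on $[0,T]$ therefore correspond exactly to the fixed points of $a\mapsto A\wedge J\E[b(Z)]$ among inputs with values in $[a_0,A]$. By~\eqref{Dineq} and Lemma~\ref{lem:gron} of the Appendix, this map is a contraction for a weighted $L^1$ norm.

If $\rho>1$ and $\mu=\Phi_t\nu$, the derivative of $\croc{\Phi_t\nu,f}$ is $J\croc{\mu,b}\croc{\mu,f'}-\croc{\mu,xf'+bf}$. By~\eqref{drift} it is non-negative whenever $\croc{\mu,f}\leq\delta_*$. Thus $\K$ is preserved, and the bounds on $a_\nu$ follow. For~\eqref{Lip}, couple the initial laws optimally and use Lemmas~\ref{lem:coupl} and~\ref{lem:gron} with $|a_\nu-a_{\tilde\nu}|\leq JD$.
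\end{proof}

\subsection{A Maximum Principle for the Firing Rate}
In the rest of this section $\rho>1$. For an input $a$ and $s\leq t$, define
\begin{align*}
\varphi^a_{s,t}(x)&=xe^{-(t-s)}+\int_s^te^{-(t-u)}a(u)\diff u, & H^a_{s,t}(x)&=e^{-\int_s^tb(\varphi^a_{s,u}(x))\diff u},\\
\ell^a_{s,t}(x)&=\int_s^tb'(\varphi^a_{s,u}(x))e^{-(u-s)}\diff u, & G^a_{s,t}(x)&=b(\varphi^a_{s,t}(x))H^a_{s,t}(x).
\end{align*}
Then $t\mapsto G^a_{s,t}(x)$ is the density of the first spike of a neuron started from $x$ at time $s$. Its right derivative in $x$ is
\[
\partial G^a_{s,t}(x)=H^a_{s,t}(x)\Big(b'(\varphi^a_{s,t}(x))e^{-(t-s)}-b(\varphi^a_{s,t}(x))\,\ell^a_{s,t}(x)\Big).
\]
These kernels are bounded in Lemma~\ref{lem:kern}. As in~\cite{FL,CTV}, a decomposition at the last spike gives, for $a=a_\nu$ and $g\geq0$,
\begin{equation}\label{last}
J\croc{\Phi_t\nu,g}=J\croc{\nu,H^a_{0,t}\,g(\varphi^a_{0,t})}+\int_0^ta(s)H^a_{s,t}(0)\,g(\varphi^a_{s,t}(0))\diff s.
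\end{equation}

For a constant input $r>0$, write $\varphi_r(w)=r(1-e^{-w})$, $H_r(w)=H^r_{0,w}(0)$ and
\begin{equation}\label{Psi}
\Psi(r)=r\int_0^\infty H_r(w)\diff w,\qquad\croc{\pi_r,g}=\frac r{\Psi(r)}\int_0^\infty H_r(w)g(\varphi_r(w))\diff w.
\end{equation}
A neuron with input $r$ regenerates at its spikes. Its unique invariant distribution is $\pi_r$, and $\croc{\pi_r,b}=r/\Psi(r)$. The non-trivial invariant distributions of~\eqref{MV} are therefore the $\pi_r$ with $\Psi(r)=J$. This description is due to~\cite{RT} and does not use concavity.

\begin{lemma}\label{lem:Psi}
The function $\Psi$ is strictly increasing.
\end{lemma}
\begin{proof}
A change of variables gives
\[
\Psi(r)=\int_0^\infty\exp\Big(-\int_0^s\frac{b(r(1-e^{-v/r}))}{r}\diff v\Big)\diff s .
\]
If $r<r'$, then $b(r'(1-e^{-v/r'}))/r'\leq b(r'(1-e^{-v/r}))/r'\leq b(r(1-e^{-v/r}))/r$. The first inequality is strict for small $v>0$, because $b$ is strictly increasing near $0$.
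\end{proof}

The following lemma is the central step of the paper.

\begin{lemma}[Maximum Principle]\label{lem:max}
Let $a:\R\to[\amin,\amax]$ be a Borel function such that
\begin{equation}\label{entire}
a(t)=\int_{-\infty}^ta(s)G^a_{s,t}(0)\diff s\quad\text{for all }t\in\R.
\end{equation}
If $a$ attains its maximum or its minimum at $0$, then it is constant on $(-\infty,0]$.
\end{lemma}
\begin{proof}
By dominated convergence, $a$ is continuous. We omit the superscript $a$ and the argument $x=0$. Since $\partial_s\varphi_{s,u}=-a(s)e^{-(u-s)}$,
\[
b(\varphi_{s,u})=b(0)+\int_s^ub'(\varphi_{v,u})e^{-(u-v)}a(v)\diff v.
\]
Integrating over $u\in[s,t]$ gives $-\log H_{s,t}=\int_s^t(b(0)+a(v)\ell_{v,t})\diff v$. As $s\mapsto H_{s,t}$ increases from $0$ to $1$ on $(-\infty,t]$, it follows that
\begin{equation}\label{one}
1=\int_{-\infty}^tH_{s,t}\big(b(0)+a(s)\ell_{s,t}\big)\diff s.
\end{equation}

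Suppose that $a$ attains its maximum $r$ at $t$. Then $\varphi_{s,u}\leq\varphi_r(u-s)$ and, $b'$ being non-increasing,
\[
r\,\ell_{s,t}\geq\int_0^{t-s}b'(\varphi_r(w))\varphi_r'(w)\diff w=b(\varphi_r(t-s))-b(0).
\]
Multiply~\eqref{one} by $r$ and use $rb(0)\geq a(s)b(0)$. This gives
\[
r\geq\int_{-\infty}^ta(s)H_{s,t}\,b(\varphi_r(t-s))\diff s\geq\int_{-\infty}^ta(s)H_{s,t}\,b(\varphi_{s,t})\diff s=a(t)=r.
\]
If $r$ is the minimum, all these inequalities are reversed. In both cases $b(\varphi_{s,t})=b(\varphi_r(t-s))$ for all $s\leq t$.

Choose $w_0>0$ such that $b$ is strictly increasing on $[0,\amax w_0]$. Then $\varphi_{t-w_0,t}=\varphi_r(w_0)$. Since $a-r$ has a constant sign, this forces $a=r$ on $[t-w_0,t]$. Apply this successively at $t=0,-w_0,-2w_0,\ldots$
\end{proof}

\begin{proposition}\label{pro:conv}
The equation $\Psi(r)=J$ has a unique solution $r_*$. The distribution $\pi=\pi_{r_*}$ belongs to $\K$, and
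\[
\lim_{t\to\infty}\sup_{\nu\in\K}\big(|a_\nu(t)-r_*|+\W(\Phi_t\nu,\pi)\big)=0.
\]
\end{proposition}
\begin{proof}
Let $r_+=\limsup_{t\to\infty}\sup_{\nu\in\K}a_\nu(t)$ and $r_-=\liminf_{t\to\infty}\inf_{\nu\in\K}a_\nu(t)$, and let $r$ be one of these two numbers. Take $t_n\to\infty$ and $\nu_n\in\K$ with $a_{\nu_n}(t_n)\to r$. Set $a_n(t)=a_{\nu_n}(t_n+t)$, extended by $\amin$ for $t<-t_n$. Along a subsequence, $a_n$ converges weakly-$*$ in $L^\infty(\R)$ to some $a$.

The flows $\varphi^{a_n}_{s,t}(0)$ then converge pointwise. By Lemma~\ref{lem:kern}, for each $t$, the functions $s\mapsto H^{a_n}_{s,t}(0)$ and $s\mapsto G^{a_n}_{s,t}(0)$ converge in $L^1(-\infty,t)$. By the same lemma, the first term on the right of~\eqref{last}, taken at time $t_n+t$, tends to $0$ for $g=b$ and for $g=1$.

With $g=b$, we find that $a_n(t)$ converges for every $t$ to the right-hand side of~\eqref{entire}. This limit is a version of $a$ which satisfies~\eqref{entire}, $r_-\leq a\leq r_+$ and $a(0)=r$. By Lemma~\ref{lem:max}, $a=r$ on $(-\infty,0]$. With $g=1$ and $t=0$, Relation~\eqref{last} now gives $J=\Psi(r)$. Hence $r_-=r_+=r_*$ by Lemma~\ref{lem:Psi}. The convergence of $\Phi_t\nu$ follows from~\eqref{L1}, and $\pi\in\K$ because $\K$ is closed for $\W$.
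\end{proof}

\subsection{Exponential Stability}
The linearization at $\pi$ is governed by the kernel
\[
k(w)=G^{r_*}_{0,w}(0)+J\croc{\pi,\partial G^{r_*}_{0,w}},
\]
which also underlies the criterion of Cormier~\cite{Cormier}. Concavity makes it non-negative.

\begin{lemma}\label{lem:k}
The function $k$ is a probability density on $(0,\infty)$, and $k(w)\leq Ce^{-cw}$.
\end{lemma}
\begin{proof}
Write $r=r_*$. By~\eqref{Psi},
\[
J\croc{\pi,\partial G^r_{0,w}}=r\int_0^\infty H_r(s+w)\Big(b'(\varphi_r(s+w))e^{-w}-b(\varphi_r(s+w))\,\ell^r_{0,w}(\varphi_r(s))\Big)\diff s.
\]
One has $r\ell^r_{0,w}(x)\leq r\ell^r_{0,w}(0)\leq b(\varphi_r(w))$ and $\int_w^\infty H_r\,b(\varphi_r)=H_r(w)$. The subtracted term is therefore at most $b(\varphi_r(w))H_r(w)=G^r_{0,w}(0)$, so
\[
0\leq k(w)\leq G^r_{0,w}(0)+re^{-w}\int_0^\infty H_r(s)b'(\varphi_r(s))\diff s\leq Ce^{-cw}.
\]
The integral of $G^r_{0,w}(0)$ over $w>0$ is $1$. That of $\partial G^r_{0,w}(x)=\partial_w\big(H^r_{0,w}(x)\ell^r_{0,w}(x)\big)$ is $0$, and Fubini's Theorem applies by Lemma~\ref{lem:kern}.
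\end{proof}

\begin{theorem}[Global Stability]\label{th:stab}
Under Assumptions~C, if $\rho>1$, there are $C,\gamma>0$, depending on $\K$, such that
\[
\W(\Phi_t\nu,\Phi_t\tilde\nu)\leq Ce^{-\gamma t}\,\W(\nu,\tilde\nu)\qquad\text{for all }\nu,\tilde\nu\in\K,\ t\geq0.
\]
In particular $\Phi_t\nu$ converges exponentially fast to $\pi$, the unique non-trivial invariant distribution, whenever $\nu$ has a finite mean and $\croc{\nu,b}>0$.
\end{theorem}
\begin{proof}
Put $a=a_\nu$, $\tilde a=a_{\tilde\nu}$, $h=\tilde a-a$ and $d=\W(\nu,\tilde\nu)$.

\emph{An equation for $h$.} Let $\tilde Z$ solve~\eqref{MV} with initial law $\tilde\nu$, and fix $t>0$. Between spikes, $s\mapsto\varphi^a_{s,u}(\tilde Z(s))$ has derivative $e^{-(u-s)}h(s)$. We use the chain rule for absolutely continuous functions, $b'$ being locally bounded on $(0,\infty)$, and Fubini's Theorem. They show that between spikes $s\mapsto G^a_{s,t}(\tilde Z(s))$, $s<t$, is absolutely continuous with derivative
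\[
b(\tilde Z(s))\,G^a_{s,t}(\tilde Z(s))+h(s)\,\partial G^a_{s,t}(\tilde Z(s)).
\]
Its jumps have compensator $b(\tilde Z(s))[G^a_{s,t}(0)-G^a_{s,t}(\tilde Z(s))]\diff s$. Take expectations on $[0,t']$ and let $t'\uparrow t$, using Lemma~\ref{lem:kern} and the bound $G^a_{s,t}(\tilde Z(s))\leq b(\tilde Z(0)+2\amax)$. This gives
\[
\tilde a(t)=J\croc{\tilde\nu,G^a_{0,t}}+\int_0^t\Big(\tilde a(s)G^a_{s,t}(0)+Jh(s)\croc{\Phi_s\tilde\nu,\partial G^a_{s,t}}\Big)\diff s.
\]
Subtracting the same identity for $\tilde\nu=\nu$ yields
\begin{equation}\label{volt}
h(t)=h_0(t)+\int_0^tk(s,t)h(s)\diff s,
\end{equation}
where $h_0(t)=J\croc{\tilde\nu-\nu,G^a_{0,t}}$ and $k(s,t)=G^a_{s,t}(0)+J\croc{\Phi_s\tilde\nu,\partial G^a_{s,t}}$. With the function $p$ of Lemma~\ref{lem:kern}, $|h_0|\leq Jd\,p$. Moreover $\int_0^\infty h_0=0$, because $t\mapsto G^a_{0,t}(x)$ is a probability density for every $x$.

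\emph{Convergence of the kernel.} Let $\chi(t_0)$ be the supremum of
\[
\int_0^\infty|k(s,s+w)-k(w)|\diff w
\]
over $s\geq0$ and $\nu,\tilde\nu\in\Phi_{t_0}\K$. We claim that $\chi(t_0)\to0$ as $t_0\to\infty$. Consider any sequence of such triples $(s,\nu,\tilde\nu)$ with $t_0\to\infty$. By Proposition~\ref{pro:conv}, $a\to r_*$ uniformly and $\Phi_s\tilde\nu\to\pi$. Realize these laws by random variables $\xi_n\to\xi$ a.s., and fix $w>0$.

The law of $\xi$ has no atom, $u\mapsto\varphi^{r_*}_{0,u}(\xi)$ is strictly increasing since $\xi<r_*$, and $b'$ has at most countably many discontinuities. So, almost surely, $b'$ is continuous at $\varphi^{r_*}_{0,u}(\xi)$ for $u=w$ and for almost every $u<w$. The bounds of Lemma~\ref{lem:kern} allow dominated convergence. It gives first $\partial G^a_{s,s+w}(\xi_n)\to\partial G^{r_*}_{0,w}(\xi)$ a.s., then $k(s,s+w)\to k(w)$, and finally the claim.

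\emph{Contraction.} Let $\nu,\tilde\nu\in\Phi_{t_0}\K$. By~\eqref{volt} and~\eqref{Lip}, $h=h_0+h_1+k*h$ with $\int_0^T|h_1|\leq\chi(t_0)C_Td$. Hence
\[
h=h_0+\bar k*h_0+h_1+\bar k*h_1,\qquad\text{where }\bar k=\sum_{n\geq1}k^{*n}.
\]
By Lemma~\ref{lem:k} and the renewal theorem recalled in the Appendix, $\bar k$ is bounded and has a limit $\bar k_\infty$ at infinity. Since $\int_0^\infty h_0=0$, we have $|h_0+\bar k*h_0|\leq\omega\,d$, where
\[
\omega(t)=J\Big(p(t)+\big(|\bar k-\bar k_\infty|*p\big)(t)+\bar k_\infty\int_t^\infty p\Big)
\]
is locally integrable and tends to $0$ at infinity. Relation~\eqref{L1} now gives
\[
\W(\Phi_T\nu,\Phi_T\tilde\nu)\leq d\,\Big(e^{-T}+\int_0^Te^{-(T-t)}\omega(t)\diff t+\chi(t_0)C_T\big(1+T\|\bar k\|_\infty\big)\Big).
\]
Choose $T$, and then $t_0$, so that the right-hand side is at most $d/2$. The set $\Phi_{t_0}\K$ is mapped into itself by $\Phi_T$, so this estimate can be iterated. Relation~\eqref{Lip} covers the interval $[0,t_0]$ and the intermediate times.
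\end{proof}

\section{Mean-Field Asymptotics}\label{sec:MF}
We use the synchronous coupling of Sznitman~\cite{Sznitman} on time intervals of fixed length. It is a standard idea that a contraction of the limit prevents such local errors from accumulating. Here Theorem~\ref{th:stab} provides the contraction, and Proposition~\ref{pro:alive} shows that it applies until $\tau_N$.

\subsection{Estimates on Bounded Time Intervals}
Let $Z_i$ be a neuron with input $a\leq\amax$, driven by $\mathcal P_i$. All initial values are integrable. Set
\[
d_N(t)=\frac1N\sum_{i=1}^N|X_i(t)-Z_i(t)|,\qquad a^N(t)=J\croc{\Lambda_N(t),b}.
\]

\begin{lemma}\label{lem:L1N}
With $m_0=1+\amax+N^{-1}\sum_i\E(X_i(0)+Z_i(0))$, for all $t\geq0$,
\[
\E(d_N(t))\leq e^{-t}\E(d_N(0))+\int_0^te^{-(t-s)}\E|a^N(s)-a(s)|\diff s+\frac{Cm_0}{\sqrt N}.
\]
\end{lemma}
\begin{proof}
The function $\psi(y)=(y^2+1/N)^{1/2}$ satisfies $|y|\leq\psi\leq|y|+N^{-1/2}$, $|\psi'|\leq1$, $\psi''\leq\sqrt N$ and $y\psi'\geq\psi-N^{-1/2}$. Use Taylor's formula for the spikes received and~\eqref{reset} for the resets. The drift of $\psi(X_i-Z_i)$ is then at most
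\[
-\psi(X_i-Z_i)+|a^N-a|+\frac C{\sqrt N}\big(1+\croc{\Lambda_N,b}+b(X_i)+b(Z_i)\big).
\]
Average over $i$ and apply Lemma~\ref{lem:mom}.
\end{proof}

Suppose now that the $Z_i(0)$ are independent with average law $\nu$, and that $a=a_\nu$. Then the $Z_i(t)$ are independent with average law $\Phi_t\nu$. The error of the approximation is measured by
\[
\mathcal E_N(t)=\W(\Lambda_N(t),\Phi_t\nu)+d_N(t)+\frac1N\sum_{i=1}^N\Big(1\wedge\sup_{t\leq s\leq t+1}|X_i(s)-Z_i(s)|\Big).
\]

\begin{lemma}\label{lem:finite}
In this setting, let $\rho>1$, $\nu\in\K'$ and $\Gamma=1+\croc{\nu,x^3}<\infty$. The state $X(0)$ may depend on the $Z_i(0)$ in any way. Then, with $C_T$ uniform over $\nu\in\K'$,
\[
\sup_{t\leq T}\E(\mathcal E_N(t))+\int_0^T\E|a^N(t)-a(t)|\diff t\leq C_T\,\epsilon_N,\qquad\epsilon_N=\E(d_N(0))+\frac\Gamma{\sqrt N}.
\]
\end{lemma}
\begin{proof}
We work on $[0,T+1]$, and constants may depend on $T$. Proposition~\ref{pro:WP}, applied to $\K'$, gives $\amin\leq a\leq\amax$, hence $\croc{\Phi_t\nu,x^3}\leq C\Gamma$. Let $D(t)=N^{-1}\sum_i\E|b(X_i(t))-b(Z_i(t))|$. By Lemmas~\ref{lem:emp} and~\ref{lem:L1N},
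\begin{equation}\label{aD}
\E|a^N(t)-a(t)|\leq JD(t)+C\epsilon_N,\qquad\E(d_N(t))\leq C\epsilon_N+J\int_0^tD.
\end{equation}

Let $I_i(\diff t)$ be the input term of~\eqref{SDE}, that is, the sum over $j\neq i$ with its factor $1/N$. Let $\bar I_i(\diff t)$ be the same measure with $Z_j$ in place of $X_j$. The total variation measure $R_i=|I_i-\bar I_i|$ has mean at most $JD(t)\diff t$. Set
\[
U_i=\sup_{0\leq s\leq t\leq T+1}\Big|\int_{(s,t]}e^{-(t-u)}\big(\bar I_i(\diff u)-a(u)\diff u\big)\Big|.
\]
This variable is independent of the process $Z_i$. The measure $\bar I_i(\diff u)-a(u)\diff u$ is the sum of a martingale term with variance at most $C/N$ and of $(JN^{-1}\sum_{j\neq i}b(Z_j(u))-a(u))\diff u$. Doob's Inequality and Lemma~\ref{lem:emp} give $\E(U_i)\leq C\epsilon_N$.

Let $\sigma_i$ be the last spike of $Z_i$ in $(0,t]$, or $0$ if there is none. If $X_i$ and $Z_i$ have no mismatch up to time $t$, then
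\begin{equation}\label{path}
|X_i(t)-Z_i(t)|\leq|X_i(0)-Z_i(0)|\ind{\sigma_i=0}+R_i((\sigma_i,t])+U_i.
\end{equation}
On $(0,t]$, the average law of the $\sigma_i$ has a density bounded by $\amax/J$. By independence,
\[
\frac1N\sum_{i=1}^N\E\big(q(t-\sigma_i)U_i\big)\leq C\epsilon_N\Big(q(t)+\int_0^tq\Big)\leq C\epsilon_Nq(t).
\]
The average probability of a mismatch before $t$ is at most $\int_0^tD$. Splitting according to this event as in the proof of Lemma~\ref{lem:coupl}, and using~\eqref{aD} and~\eqref{path}, we get $D\leq C(\epsilon_Nq+q*D)$. Lemma~\ref{lem:gron} gives $\int_0^{T+1}D\leq C\epsilon_N$.

The bounds on $a^N-a$ and $d_N$ now follow from~\eqref{aD}, and the bound on $\W$ from that on $d_N$ and Lemma~\ref{lem:emp}. The sample path term is bounded by $1$ if there is a mismatch, and by~\eqref{path} otherwise.
\end{proof}

\subsection{Convergence up to the Extinction Time}
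\begin{theorem}[Uniform Mean-Field Convergence]\label{th:MF}
Under Assumptions~C and~I, let $Z_i$ be the neuron with input $a_\nu$ driven by $\mathcal P_i$ and started from $X_i(0)$. There are $c,C>0$ such that, for all $N\geq1$,
\[
\sup_{t\geq0}\E\big(\mathcal E_N(t)\ind{\tau_N>t}\big)\leq\frac C{\sqrt N}\qquad\text{and}\qquad\sup_{t\leq e^{cN}}\E(\mathcal E_N(t))\leq\frac C{\sqrt N}.
\]
In particular $\E[\W(\Lambda_N(t),\pi)]\leq C(e^{-\gamma t}+N^{-1/2})$ for $t\leq e^{cN}$, and for all $t\geq0$ if $b(0)>0$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:stab} applied to $\K'$, there is $T>0$ such that $\Phi_T$ contracts $\W$ by a factor $1/2$ on $\K'$. Let $t_n=nT$ and $A_n=\{\Lambda_N(t_n)\in\K'\}$. The events $\{\tau_N>t\}$ decrease with $t$, so Proposition~\ref{pro:alive} gives
\[
\P(A_{n+1}\setminus A_n)\leq C/N,\qquad\P(\{\tau_N>t\}\setminus A_n)\leq C/N\quad\text{for }t\geq t_n.
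\]
By Lemma~\ref{lem:mom}, the variables $\mathcal E_N(t)$ are bounded in $L^2$. An event of probability at most $C/N$ therefore contributes at most $C/\sqrt N$ to their expectations.

\emph{Empirical distributions.} Let $w_n=\E[\W(\Lambda_N(t_n),\Phi_{t_n}\nu)\mathbf 1_{A_n}]$. Conditionally on $\mathcal F_{t_n}$, on $A_n$, apply Lemma~\ref{lem:finite} with auxiliary neurons started from the points $X_i(t_n)$, whose average law is $\Lambda_N(t_n)$. With Lemma~\ref{lem:mom}, this shows that both
\[
\W\big(\Lambda_N(t_{n+1}),\Phi_T\Lambda_N(t_n)\big)\mathbf 1_{A_n}\quad\text{and}\quad\mathbf 1_{A_n}\int_0^T\big|a^N(t_n+s)-a_{\Lambda_N(t_n)}(s)\big|\diff s
\]
have expectation at most $C/\sqrt N$. The first bound and the contraction give $w_{n+1}\leq w_n/2+C/\sqrt N$. Since $w_0\leq C/\sqrt N$ by Lemma~\ref{lem:emp}, we get $\sup_nw_n\leq C/\sqrt N$. The second bound and~\eqref{Lip} then give
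\begin{equation}\label{inputs}
\E\Big(\mathbf 1_{A_n}\int_{t_n}^{t_{n+1}}|a^N(s)-a_\nu(s)|\diff s\Big)\leq\frac C{\sqrt N}.
\end{equation}

\emph{Individual neurons.} Let $v_n=\E[d_N(t_n)\mathbf 1_{A_n}]$, where $d_N$ refers to the processes $Z_i$ of the statement. Lemma~\ref{lem:L1N}, applied conditionally on $\mathcal F_{t_n}$, and~\eqref{inputs} give $v_{n+1}\leq e^{-T}v_n+C/\sqrt N$. Since $v_0=0$, we get $\sup_nv_n\leq C/\sqrt N$.

\emph{Conclusion.} Let $t\in[t_n,t_{n+1}]$. Consider the network started at time $t_n$ from $(X_i(t_n))$ on $A_n$ and from $(Z_i(t_n))$ on the complement. It coincides with $X$ on $A_n$, and the $Z_i(t_n)$ are independent with average law $\Phi_{t_n}\nu$. Lemma~\ref{lem:finite}, applied to this network without conditioning, gives
\[
\E(\mathcal E_N(t)\mathbf 1_{A_n})\leq C\big(v_n+N^{-1/2}\big)\leq C/\sqrt N.
\]
The first assertion follows. The second one follows from $\P(\tau_N\leq e^{cN})\leq C/N$, and the last one from Theorem~\ref{th:stab}.
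\end{proof}

For i.i.d.\ initial states the $Z_i$ are independent solutions of~\eqref{MV}, and by symmetry the averages in $\mathcal E_N$ can be replaced by their first term. If $\nu$ is not a Dirac mass, the order $N^{-1/2}$ is already attained at $t=0$, by the central limit theorem. The exponential time scale is also sharp when $b(0)=0$. Indeed, for $t\geq e^{CN}$, Proposition~\ref{pro:alive} and Lemma~\ref{lem:mom} give $\croc{\Lambda_N(t),f}<\delta/4$ with high probability, while $\croc{\Phi_t\nu,f}\geq\delta$.

\begin{proposition}[Critical and Subcritical Networks]\label{pro:sub}
Let $\rho\leq1$, and let the $X_i(0)=Z_i(0)$ be i.i.d., with a third moment and not identically zero. Then $\E(X_1(t)+Z_1(t))\leq C/(1+t)$. Moreover $\sup_{t\geq0}\E|X_1(t)-Z_1(t)|$ is $O(N^{-1/2})$ if $\rho<1$ and $O(N^{-1/4})$ if $\rho=1$.
\end{proposition}
\begin{proof}
Here $Jb(x)\leq x$ and $xb(x)\geq b(1)x^2/(1+x)$. By Jensen's Inequality, both $m=\E(X_1)$ and $m=\E(Z_1)$ satisfy $m'\leq-b(1)m^2/(1+m)$, which gives the first bound. Since $Jb$ is $\rho$-Lipschitz, Lemmas~\ref{lem:L1N} and~\ref{lem:emp} give
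\[
\E(d_N(t))\leq\rho\int_0^te^{-(t-s)}\E(d_N(s))\diff s+C/\sqrt N.
\]
This settles the case $\rho<1$. For $\rho=1$ it gives $\E(d_N(t))\leq C(1+t)/\sqrt N$, and we use the first bound for $t\geq N^{1/4}$.
\end{proof}

\subsection{Distribution of the Extinction Time}
We follow the pathwise approach to metastability of Cassandro et al.~\cite{CGOV}, also used in~\cite{LM}. Loss of memory comes from a coupling whose probability of success is exponentially small, but which can be attempted a sufficiently large number of times.

\begin{theorem}[Metastability]\label{th:exp}
Under Assumptions~C and~I, suppose that $b(0)=0$. For large $N$ there is $\beta_N\in[e^{cN},e^{CN}]$ with $\P(\tau_N>\beta_N)=1/e$, and $\tau_N/\beta_N$ converges in distribution to an exponential random variable with parameter $1$.
\end{theorem}
\begin{proof}
Fix $L'$, and let $\mathcal G$ be the set of states whose empirical distribution is in $\K'$ and has third moment at most $L'$. These states satisfy Assumption~I with parameters $(M+1,\delta/4,L')$. There are thus $c_1,C_1>0$ such that, for $x\in\mathcal G$ and $N\leq t\leq e^{c_1N}$,
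\begin{equation}\label{good}
\P_x(\tau_N\leq e^{c_1N})\leq C_1/N,\qquad\E_x[\W(\Lambda_N(t),\pi)]\leq C_1/\sqrt N.
\end{equation}
We first show that
\begin{equation}\label{memory}
\lim_{N\to\infty}\sup_{x,x'\in\mathcal G}\sup_{t\geq0}|\P_x(\tau_N>t)-\P_{x'}(\tau_N>t)|=0.
\end{equation}

Drive two networks $X$ and $X'$, started from $x$ and $x'$, by the same Poisson processes. Let $W_n=\W(\Lambda_N(nN),\Lambda_N'(nN))$ and $n_*=\inf\{n\geq1:W_n\leq e^{-N}\}$. At each time $nN$ with $1\leq n\leq n_*$, relabel the neurons of both networks by increasing potential, so that $N^{-1}\sum_i|X_i-X_i'|=W_n$. This does not change the law of the empirical distributions or of the spike times of either network.

After such a relabelling, and until the first mismatch, each difference $|X_i-X_i'|$ decays exponentially or is reset to $0$. By~\eqref{bq} and concavity, the total mismatch rate after a time $s$ is at most $Nb(W_ne^{-s})$. So, with conditional probability at least $e^{-NB(W_n)}$, no mismatch occurs before the next relabelling, or ever if $n=n_*$. On that event $W_{n+1}\leq e^{-N}W_n$.

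Fix $w\in(0,1]$ with $B(w)\leq c_1/2$, and let $p_n=\P(n_*>n)$. For $1\leq n\leq e^{c_1N}/N$, Relation~\eqref{good} gives $\P(W_n>w)\leq C_2/\sqrt N$. Hence
\[
p_n-p_{n+1}\geq e^{-c_1N/2}\big(p_n-C_2/\sqrt N\big),
\]
and $p_n\leq C_2/\sqrt N+(1-e^{-c_1N/2})^{n-1}$. It follows that $n_*N\leq e^{c_1N}$ with probability tending to $1$. After time $n_*N$ the two networks have the same spikes with probability at least $\exp(-NB(e^{-N}))$, which tends to $1$. By~\eqref{good}, their last spikes then coincide with probability tending to $1$. This proves~\eqref{memory}.

Let $Q_N(t)=\P(\tau_N>t)$ for the original initial state. By Lemma~\ref{lem:mom} and Proposition~\ref{pro:alive}, the event $\{X(0)\notin\mathcal G\}$ and the symmetric difference of $\{\tau_N>s\}$ and $\{X(s)\in\mathcal G\}$ have probability at most $C/L'+C/N$. Here $C$ does not depend on $s$ or $L'$. By~\eqref{memory}, $|\P_x(\tau_N>t)-Q_N(t)|\leq C/L'+o(1)$, uniformly in $x\in\mathcal G$ and $t$. Apply the Markov property at time $s$, and let $N$ and then $L'$ go to infinity. This gives
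\[
\lim_{N\to\infty}\sup_{s,t\geq0}|Q_N(s+t)-Q_N(s)Q_N(t)|=0.
\]
The function $Q_N$ is continuous, since a spike at a fixed time has probability $0$. So $\beta_N$ exists by Proposition~\ref{pro:alive}. The last relation gives $Q_N(t\beta_N)\to e^{-t}$ for rational $t>0$, and then for all $t>0$ by monotonicity.
\end{proof}

\section{Invariant Distributions for Super-linear Power Functions}\label{sec:power}
Let $b(x)=\lambda x^\alpha$ with $\lambda>0$ and $\alpha>1$. It is shown in~\cite{RT} that there are at least two non-trivial invariant distributions above a critical connectivity. The matching upper bound comes from Laguerre's rule of signs for Laplace transforms~\cite[Part~V]{PS}, whose argument is included.

\begin{theorem}[Number of Invariant Distributions]\label{th:power}
There is $J_c>0$ such that the number of non-trivial invariant distributions of~\eqref{MV} is $0$ if $J<J_c$, $1$ if $J=J_c$, and exactly $2$ if $J>J_c$.
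\end{theorem}
\begin{proof}
We count the solutions of $\Psi(r)=J$. Let $g(t)=\int_0^t(1-e^{-u})^\alpha\diff u$, $y=g^{1/\alpha}$ and $I=\int_0^\infty e^{-\lambda x^\alpha}\diff x$. With $z=\lambda r^\alpha$, one has $\Psi(r)=r\int_0^\infty e^{-zg(t)}\diff t$ and $I=r\int_0^\infty e^{-zg(t)}y'(t)\diff t$. Hence
\[
\Psi(r)-J=rF(z),\qquad F(z)=\int_0^\infty e^{-zg(t)}\Big(1-\frac JIy'(t)\Big)\diff t.
\]
With $v=1-e^{-t}$, the sign of $y''(t)$ is that of
\[
\Theta(v)=g(t)-\frac{\alpha-1}{\alpha^2}\,\frac{v^{\alpha+1}}{1-v},\qquad\text{and}\qquad\Theta'(v)=\frac{v^\alpha(1-\alpha v)}{\alpha^2(1-v)^2}.
\]
Since $\Theta(0)=0$ and $\Theta(1-)=-\infty$, the function $y'$ is strictly increasing and then strictly decreasing. It tends to $0$ at $0$ and at infinity. Thus either $1-Jy'/I$ is positive almost everywhere, and $F>0$, or it is negative exactly on an interval $(t_1,t_2)$. In the second case, with $g_i=g(t_i)$,
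\[
(\partial_z+g_1)(\partial_z+g_2)F(z)=\int_0^\infty e^{-zg(t)}(g(t)-g_1)(g(t)-g_2)\Big(1-\frac JIy'(t)\Big)\diff t>0.
\]
As $(\partial_z+g_i)F=e^{-g_iz}\partial_z(e^{g_iz}F)$, two applications of Rolle's Theorem show that $F$ has at most two zeros. So $\Psi$ takes each value at most twice.

The bounds $g(t)\leq t$ and $g(t)\leq t^{\alpha+1}$ give $\Psi(r)\geq r^{1-\alpha}/\lambda$ and $\Psi(r)\geq cr^{1/(\alpha+1)}$. The continuous function $\Psi$ therefore tends to infinity at $0$ and at infinity, and has a minimum $J_c>0$. Each $J>J_c$ is attained exactly twice. The minimizer is unique, since two minimizers would give four solutions for $J$ slightly above $J_c$.
\end{proof}

\section*{Appendix}
\subsection*{Some Technical Results}
\begin{lemma}\label{lem:gron}
Let $\|g\|_\lambda=\int_0^Te^{-\lambda t}|g(t)|\diff t$. Then $\|q\|_\lambda\to0$ as $\lambda\to\infty$. Let $D,g\geq0$ be integrable on $[0,T]$ and satisfy $D\leq C(d\,q+q*D+q*g)$ for some $d\geq0$. If $2C\|q\|_\lambda\leq1$, then
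\[
\|D\|_\lambda\leq2C\|q\|_\lambda\big(d+\|g\|_\lambda\big).
\]
\end{lemma}
\begin{proof}
The function $q$ is integrable on $[0,T]$, and $\|q*g\|_\lambda\leq\|q\|_\lambda\|g\|_\lambda$.
\end{proof}

\begin{lemma}\label{lem:kern}
Let $0<\amin\leq a\leq\amax$. There are $C,\kappa>0$, depending only on $b$, $\amin$ and $\amax$, such that for $x\geq0$ and $w=t-s>0$,
\begin{gather*}
H^a_{s,t}(x)\leq Ce^{-\kappa w},\quad G^a_{s,t}(x)\leq C(1+1/w)e^{-\kappa w},\quad G^a_{s,t}(0)\leq Ce^{-\kappa w},\\
b'(\varphi^a_{s,t}(x))\leq Cq(w),\qquad|\partial G^a_{s,t}(x)|\leq p(w),
\end{gather*}
where $p(w)=Cq(w)e^{-\kappa w}$ is integrable on $(0,\infty)$. In particular $G^a_{s,t}$ is $p(w)$-Lipschitz.
\end{lemma}
\begin{proof}
One has $\varphi^a_{s,u}(x)\geq\amin((u-s)\wedge1)/2$. With~\eqref{bq}, this gives the bound on $b'$ and $\ell^a_{s,t}(x)\leq C(w\wedge1)^\zeta$. It also shows that $E=-\log H^a_{s,t}(x)\geq(w-1)b(\amin/2)$. This bounds $H^a_{s,t}(x)$, and $G^a_{s,t}(0)$ since $\varphi^a_{s,t}(0)\leq\amax$.

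For $s\leq u\leq t$ one has $\varphi^a_{s,t}(x)\leq\varphi^a_{s,u}(x)+\amax$. By subadditivity, $b(\varphi^a_{s,t}(x))\leq b(\amax)+E/w$, hence $G^a_{s,t}(x)\leq(b(\amax)+1/w)e^{-E/2}$. The bound on $\partial G$ follows from $(1+1/w)(w\wedge1)^\zeta\leq2q(w)$.
\end{proof}

\begin{lemma}\label{lem:emp}
Let $\xi_1,\ldots,\xi_N\geq0$ be independent, with average law $\mu$ and empirical distribution $\mu_N$. Then
\[
\E[\W(\mu_N,\mu)]\leq\frac{1+2\croc{\mu,x^3}^{1/2}}{\sqrt N},\qquad\E\Big[\Big(\frac1N\sum_{j}b(\xi_j)-\croc{\mu,b}\Big)^2\Big]\leq\frac{\croc{\mu,b^2}}N.
\]
The second bound still holds if one term of the sum is omitted.
\end{lemma}
\begin{proof}
The distance $\W$ is the $L^1$ distance between distribution functions. The variance of $\mu_N((y,\infty))$ is at most $\mu((y,\infty))/N\leq\min(1,\croc{\mu,x^3}y^{-3})/N$, which gives the first bound. In the second, the index $j$ contributes $\mathrm{Var}(b(\xi_j))/N^2$ if it is present and $(\E[b(\xi_j)])^2/N^2$ if it is omitted.
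\end{proof}

\subsection*{Renewal Densities}
Let $k$ be a bounded probability density on $\R_+$ which tends to $0$ at infinity and has a finite mean $m$. Then $\sum_{n\geq1}k^{*n}$ is bounded and converges to $1/m$ at infinity. This is the key renewal theorem for spread-out distributions, applied to the function $k$ itself. See Asmussen~\cite[Section~VI.1]{Asmussen}.

\begin{thebibliography}{99}

\bibitem{Asmussen}
S.~Asmussen, \emph{Applied probability and queues}, 2nd ed., Springer, New York, 2003.

\bibitem{Bha}
D.~Bhattacharya, \emph{Global contraction and relaxation in inhibitory noisy integrate-and-fire networks}, arXiv:2612.15302, 2026.

\bibitem{CGOV}
M.~Cassandro, A.~Galves, E.~Olivieri, and M.~E. Vares, \emph{Metastable behavior of stochastic dynamics: a pathwise approach}, J. Stat. Phys. \textbf{35} (1984).

\bibitem{Cormier}
Q.~Cormier, \emph{A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions}, Math. Neurosci. Appl. \textbf{4} (2024), arXiv:2002.08649.

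\bibitem{CLS}
Q.~Cormier, E.~L\"ocherbach, and V.~Schmutz, \emph{On large networks of integrate-and-fire neurons with short-term synaptic plasticity}, arXiv:2607.16017, 2026.

\bibitem{CTV}
Q.~Cormier, E.~Tanr\'e, and R.~Veltz, \emph{Long time behavior of a mean-field model of interacting neurons}, Stochastic Process. Appl. \textbf{130} (2020), arXiv:1810.08562.

\bibitem{CTV2}
Q.~Cormier, E.~Tanr\'e, and R.~Veltz, \emph{Hopf bifurcation in a mean-field model of spiking neurons}, Electron. J. Probab. \textbf{26} (2021), arXiv:2008.11116.

\bibitem{DGLP}
A.~De~Masi, A.~Galves, E.~L\"ocherbach, and E.~Presutti, \emph{Hydrodynamic limit for interacting neurons}, J. Stat. Phys. \textbf{158} (2015), 866--902.

\bibitem{DV}
A.~Drogoul and R.~Veltz, \emph{Exponential stability of the stationary distribution of a mean field of spiking neural network}, J. Differential Equations \textbf{270} (2021).

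\bibitem{DO}
A.~Duarte and G.~Ost, \emph{A model for neural activity in the absence of external stimuli}, Markov Process. Related Fields \textbf{22} (2016), arXiv:1410.6086.

\bibitem{FL}
N.~Fournier and E.~L\"ocherbach, \emph{On a toy model of interacting neurons}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{52} (2016), 1844--1876.

\bibitem{LM}
E.~L\"ocherbach and P.~Monmarch\'e, \emph{Metastability for systems of interacting neurons}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022), arXiv:2004.13353.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and theorems in analysis II}, Springer, 1976.

\bibitem{RT}
Ph.~Robert and J.~Touboul, \emph{On the dynamics of random neuronal networks}, J. Stat. Phys. \textbf{165} (2016), arXiv:1410.4072.

\bibitem{Sznitman}
A.-S. Sznitman, \emph{Topics in propagation of chaos}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX, Lecture Notes in Math., vol.~1464, Springer, 1991.

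\end{thebibliography}

\end{document}
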